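\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathcal{R}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathcal{A}_d}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EL}[1]{\mathrm{EL}_d(#1)}
\newcommand{\SL}[1]{\mathrm{SL}_d(#1)}
\newcommand{\Fd}[1]{\mathrm{F}_d(#1)}
\newcommand{\Cd}[1]{\mathrm{C}_d(#1)}
\newcommand{\Ct}[1]{\widetilde{\mathrm{C}}_d(#1)}
\newcommand{\E}[2]{\mathrm{E}_{#1,#2}}
\newcommand{\PP}{\mathrm{P}}
\newcommand{\QQ}{\mathrm{Q}}
\newcommand{\nrm}{\vartriangleleft}
\DeclareMathOperator{\tr}{tr}

\title[A short classification of the characters of $\EL{\R}$]{A short classification of the characters of the group $\EL{\R}$ for all $d\ge 3$}
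\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lavi and Levit classified the characters of the group $\EL{\R}$ for a finitely generated commutative ring $\R$, assuming that $d\ge 3$ exceeds the stable range of $\R$. We give a short proof of their theorem. It works with fixed vectors of elementary subgroups and three commutator identities, and needs no classification of invariant measures. The proof applies to every commutative Noetherian ring and every $d \ge 3$, so the stable range assumption can be dropped.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Fix a commutative unital Noetherian ring $\R$ and an integer $d\ge 3$. The elementary matrices $\E{i}{j}(r)$ with $i\ne j$ and $r\in\R$ generate a subgroup $\EL{\R}$ of $\SL{\R}$, which we regard as a discrete group. By a \emph{trace} on a group we mean a positive definite class function with value $1$ at the identity. The extreme points of the convex set of traces are the \emph{characters}. Lavi and Levit \cite{LL} determined the characters of $\EL{\R}$ for finitely generated $\R$ and sufficiently large $d$. Our purpose is to prove their theorem in a simpler way.

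\subsection*{Normal subgroups and depth ideals}
An ideal $\J\nrm\R$ defines three normal subgroups
$$\EL{\J}\le \Cd{\J}\le\Ct{\J}$$
of $\EL{\R}$. The first is normally generated by the subgroups $\E{i}{j}(\J)$. The second and the third consist of the elements of $\EL{\R}$ congruent modulo $\J$ to the identity and to a scalar matrix, respectively. Every normal subgroup lies between $\EL{\J}$ and $\Ct{\J}$ for exactly one ideal $\J$, see Theorem \ref{thm:classical}. Given a character $\varphi$, the ideal attached in this way to $\ker\varphi=\{g:\varphi(g)=1\}$ is the \emph{kernel ideal} $\K_\varphi$.

As in \cite{LL}, we call $\I\nrm\R$ a \emph{depth ideal} if the ring $\R/\I$ has no non-zero finite ideals. For any $\K\nrm\R$ the Noetherian ring $\R/\K$ has a largest finite ideal. Its preimage $\K^*\nrm\R$ is a depth ideal. The \emph{level ideal} of the character $\varphi$ is $\I_\varphi=\K_\varphi^*$.

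\subsection*{Main results}
For a pair of ideals with $\K^*=\I$ put
$$\A(\I,\K)=\Ct{\I}/\EL{\K}.$$
We view characters of this group as functions on $\Ct{\I}$. The group $\EL{\R}$ permutes them by conjugation, and an orbit $O$ is \emph{essential} if $\bigcap_{\psi\in O}\ker\psi\le\Ct{\K}$.

\begin{theorem}\label{thm:main}
Let $d\ge 3$. The following holds for every character $\varphi$ of $\EL{\R}$.
\begin{enumerate}
\item The character $\varphi$ is induced from $\Ct{\I_\varphi}$, that is, it vanishes outside this subgroup.
\item The group $\A(\I_\varphi,\K_\varphi)$ is virtually abelian.
\item On the subgroup $\Ct{\I_\varphi}$ we have
$$\varphi=\frac{1}{|O_\varphi|}\sum_{\psi\in O_\varphi}\psi$$
for some finite essential orbit $O_\varphi$ of characters of $\A(\I_\varphi,\K_\varphi)$.
\end{enumerate}
\end{theorem}

The orbit $O_\varphi$ is determined by $\varphi$. The next result completes the classification.

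\begin{theorem}\label{thm:converse}
Let $d\ge3$, let $\K\nrm\R$ and put $\I=\K^*$. The group $\A(\I,\K)$ is virtually abelian. Each finite essential orbit of its characters equals $O_\varphi$ for exactly one character $\varphi$ of $\EL{\R}$ with $\K_\varphi=\K$ and $\I_\varphi=\I$.
\end{theorem}

\begin{cor}\label{cor:finite}
Let $d\ge3$. Every character $\varphi$ of $\EL{\R}$ is the extension by zero of the normalized trace of a finite dimensional unitary representation of $\Ct{\I_\varphi}$.
\end{cor}

These are Theorems 1.1 and 1.2 and Corollary 1.3 of \cite{LL} with two hypotheses removed. In that paper the ring $\R$ is finitely generated and $d$ is larger than its stable range. Lavi and Levit ask in their introduction how far the second hypothesis is necessary.

\subsection*{Examples}
\begin{enumerate}
\item Over an infinite field every ideal is a depth ideal. So every non-trivial character vanishes outside the center, which is Kirillov's theorem \cite{Kir}.
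\item The depth ideals of $\ZZ$ are $(0)$ and $\ZZ$. So a character of $\SL{\ZZ}$ either vanishes outside the center or is finite dimensional, as Bekka proved in \cite{Bek}.
\item The universal lattice $\SL{\ZZ[x_1,\ldots,x_k]}$ is generated by elementary matrices when $d\ge3$ \cite{Sus}. The results above apply to it for all $k$ and all $d\ge 3$. The range treated in \cite{LL} is $d>k+2$.
\end{enumerate}

\subsection*{Related work}
The only earlier proof of Theorem \ref{thm:main} known to us is the one in \cite{LL}, which extends the method of \cite{Bek}. It has three main stages. The first classifies the $\mathrm{EL}_{d-1}(\R)$-invariant probability measures on the Pontryagin dual of $\R^{d-1}$ and extracts a depth ideal from the spectral measures of $\varphi$. The second identifies this ideal with $\K_\varphi^*$, by way of two auxiliary ideals and the character theory of two-step nilpotent groups. The third proves vanishing by means of a normal form for conjugacy classes, which requires the stable range assumption. The present proof uses no invariant measures, no nilpotent character theory and no normal form.

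For characters of lattices and of $\mathrm{SL}_2$ over rings with infinitely many units we refer to Peterson \cite{Pet}, Peterson and Thom \cite{PT}, Boutonnet and Houdayer \cite{BH}, and Dogon, Glasner, Gorfine, Hanany and Levit \cite{DGGHL}. Nothing from these works is used here.

\subsection*{Synopsis}
Three short lemmas on characters of arbitrary groups are proved in \S\ref{sec:characters}. The required matrix algebra is collected in \S\ref{sec:subgroups}. Beyond textbook material we quote only Theorem \ref{thm:classical}, the classical description of the normal subgroups of $\EL{\R}$.

The proof itself occupies \S\S\ref{sec:kernel}--\ref{sec:vanishing}. It revolves around the projection onto the $\E{1}{2}(\J)$-fixed vectors in the representation associated to $\varphi$. In \S\ref{sec:kernel} we find a uniform gap: if this projection has trace at least $1-\frac{1}{2d^2}$ then $\J\subset\K_\varphi$. In \S\ref{sec:level} a zero-one law and this gap show that the projection is zero unless $\J\subset\I_\varphi$. In \S\ref{sec:vanishing} three successive commutators reduce the vanishing of $\varphi$ to this absence of fixed vectors. The results stated above are deduced in \S\ref{sec:classification}.

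\subsection*{Scientific acknowledgements}
The form of the classification and its vocabulary are due to Lavi and Levit. They also use the linearization of $\Cd{\J}$ modulo $\J^2$ that appears in \S\ref{sec:kernel}, and Lemma \ref{lem:equal} is an operator version of a disjoint translates argument in \cite[\S3]{LL}. Three ideas go back to Bekka \cite{Bek}: the orthogonality argument of Lemma \ref{lem:bessel}, the centrality of a projection shared by all elementary subgroups, and the use of Tits' lemma to pass from fixed vectors to the kernel.

The commutators in \S\ref{sec:vanishing} are those of Preusser's proof of the normal subgroup theorem \cite[Theorem 12]{Pre}, which builds on work of Stepanov and Vavilov \cite{SV}. We insert a free parameter into each of them so that they can be applied to traces. This adaptation, the gap in \S\ref{sec:kernel} and the use of an associated prime in \S\ref{sec:level} account for the simplification.

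\section{Characters and fixed vectors}\label{sec:characters}

Let $\varphi$ be a character of a discrete group $G$. We write $[x,y]=xyx^{-1}y^{-1}$.

\subsection*{The factor of a character}
The GNS construction gives a unitary representation $\pi$ of $G$ with a cyclic unit vector $\xi$. The functional $\tau(y)=\langle y\xi,\xi\rangle$ is a faithful normal tracial state on the von Neumann algebra $\M=\pi(G)''$, and $\varphi=\tau\circ\pi$. Since $\varphi$ is extreme, $\M$ is a factor. In other words, an element of $\M$ commuting with $\pi(G)$ is a scalar. See \cite{Tho} or \cite[\S6.8, \S17.3]{Dix}; the latter does not assume that $G$ is countable. The faithfulness of $\tau$ gives $\ker\varphi=\ker\pi$.

For a subgroup $L\le G$ let $\PP(L)\in\pi(L)''$ be the orthogonal projection onto the $\pi(L)$-fixed vectors. Note that $\PP(gLg^{-1})=\pi(g)\PP(L)\pi(g)^{-1}$. If $L$ is generated by subgroups $L_1,\ldots,L_n$ then $\PP(L)=\bigwedge_i\PP(L_i)$. A trace is subadditive on suprema of projections, so
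\begin{equation}\label{eq:union}
\tau(1-\PP(L))\le\sum_{i=1}^n\tau(1-\PP(L_i)).
\end{equation}

\begin{lemma}\label{lem:half}
Let $N\nrm G$ and let $q\in\M$ be a projection with $\tau(q)>\frac12$. Suppose that a function $\chi:N\to\CC$ satisfies $\pi(n)q=\chi(n)q$ for all $n\in N$. Then $\pi(n)=\chi(n)\cdot 1$ for all $n\in N$.
\end{lemma}
\begin{proof}
Let $p\in\M$ be the projection onto the joint eigenspace of $\pi(N)$ with eigenvalue $\chi$. Then $p\ge q$. As $N$ is normal, each $\pi(g)p\pi(g)^{-1}$ is again the projection onto a joint eigenspace of $\pi(N)$. It is therefore equal or orthogonal to $p$. Two projections of trace greater than $\frac12$ cannot be orthogonal. Hence $p$ commutes with $\pi(G)$, and $p=1$.
\end{proof}

\subsection*{Two vanishing criteria}
Fix an element $g\in G$.

\begin{lemma}\label{lem:coset}
Let $L\le G$ satisfy $\PP(L)=0$. If every element of the coset $Lg$ is conjugate to $g$ then $\varphi(g)=0$.
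\end{lemma}
\begin{proof}
The functional $\langle\,\cdot\,,\xi\rangle$ has the constant value $\varphi(g)$ on the closed convex hull of $\pi(Lg)\xi$. The unique vector of least norm in this hull is fixed by $\pi(L)$, so it is zero.
\end{proof}

\begin{lemma}\label{lem:bessel}
If a sequence $x_n\in G$ satisfies $\varphi([x_m^{-1}x_n,g])=0$ for all $n\ne m$ then $\varphi(g)=0$.
\end{lemma}
\begin{proof}
Put $g_n=x_ngx_n^{-1}$. The element $g_m^{-1}g_n$ is conjugate to $[x_m^{-1}x_n,g]$, so the vectors $\pi(g_n)\xi$ are orthonormal. Each has inner product $\varphi(g)$ with $\xi$. Bessel's inequality gives $\varphi(g)=0$.
\end{proof}

\section{Subgroups of the group $\EL{\R}$}\label{sec:subgroups}

From here on $G=\EL{\R}$ with $d\ge3$. Let $e_i\in\R^d$ be the standard column vectors and $e_{i,j}=e_ie_j^t$ the matrix units, so that $\E{i}{j}(r)=1+re_{i,j}$.

\subsection*{Elementary subgroups}
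Two elementary subgroups in a common row or column commute. For distinct indices $i,j,k$ we have
\begin{equation}\label{eq:steinberg}
[\E{i}{j}(r),\E{j}{k}(s)]=\E{i}{k}(rs).
\end{equation}
Up to the signs of its entries, every permutation matrix is a product of matrices $\E{i}{j}(1)\E{j}{i}(-1)\E{i}{j}(1)$. So for a fixed ideal $\J$ the subgroups $\E{i}{j}(\J)$ are all conjugate in $G$. Let $\Fd{\J}$ be the subgroup they generate.

\begin{lemma}[Tits \cite{Tit}]\label{lem:tits}
Every ideal $\J\nrm\R$ satisfies $\EL{\J^2}\le\Fd{\J}$.
\end{lemma}

We include a proof by Suslin's factorization \cite{Sus}, compare \cite{Nic}.

\begin{proof}
The group $\EL{\J^2}$ is generated by the matrices $g\E{1}{2}(ab)g^{-1}=1+ab\,vw$, where $a,b\in\J$, $g\in G$, $v=ge_1$ and $w=e_2^tg^{-1}$. Put $u=e_1^tg^{-1}$. From $uv=1$ and $wv=0$ we get
$$w=\sum_{i<j}(w_iu_j-w_ju_i)(v_je_i^t-v_ie_j^t).$$
Each summand $z$ satisfies $zv=0$, so $1+ab\,vw$ is the product of the matrices $1+ab\,vz$. As $d\ge3$, each $z$ has a vanishing coordinate $z_k$. Put $v'=v-v_ke_k$. Then $zv'=ze_k=e_k^tv'=0$, and therefore
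$$1+ab\,vz=[1+a\,v'e_k^t,\;1+b\,e_kz]\cdot(1+abv_k\,e_kz).$$
Each of the three matrices on the right is a product of elementary matrices over $\J$ lying in column $k$ or in row $k$.
\end{proof}

\subsection*{Normal subgroups}
The following holds over any commutative ring when $d\ge3$.

\begin{theorem}[Wilson, Golubchik, Vaserstein, Borevich--Vavilov]\label{thm:classical}
\leavevmode
\begin{enumerate}
\item For each $N\nrm G$ there is a unique ideal $\J$ with $\EL{\J}\le N\le\Ct{\J}$, namely $\J=\{a\in\R:\E{1}{2}(a)\in N\}$.
\item $[G,\Ct{\J}]\le\EL{\J}$ for each ideal $\J$.
\end{enumerate}
\end{theorem}

For (1) see \cite{Wil,Gol,Vas}, or \cite{Pre} for a short proof. For (2) see \cite[Corollary 14]{Vas} or \cite[Theorem 4]{BV}.

\begin{prop}\label{prop:central}
If $\K^*=\I$ then $\Ct{\K}/\EL{\K}$ has finite index in $\A(\I,\K)$ and is central in $G/\EL{\K}$. In particular $\A(\I,\K)$ is virtually abelian.
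\end{prop}
\begin{proof}
Centrality is Theorem \ref{thm:classical}(2). For $g\in\Ct{\I}$ the matrices $ge_{i,j}g^{-1}-e_{i,j}$ have entries in $\I$. Since $\I/\K$ is finite, this $d^2$-tuple of matrices takes finitely many values modulo $\K$. If $g$ and $h$ give the same value then $h^{-1}g$ commutes with every $e_{i,j}$ modulo $\K$, so $h^{-1}g\in\Ct{\K}$.
\end{proof}

\section{The kernel ideal $\K_\varphi$}\label{sec:kernel}

Let $\varphi$ be a character of $G=\EL{\R}$. We keep the notation of \S\ref{sec:characters} and abbreviate $\PP_{i,j}(\J)=\PP(\E{i}{j}(\J))$. The aim of this section is the following gap.

\begin{theorem}\label{thm:gap}
If an ideal $\J\nrm\R$ satisfies $\tau(\PP_{1,2}(\J))\ge1-\frac{1}{2d^2}$ then $\J\subset\K_\varphi$.
\end{theorem}
\begin{proof}
Let $\mathcal{X}$ consist of the $d^2-1$ matrices
$$e_{i,j}\quad(i\ne j)\qquad\text{and}\qquad \E{i}{1}(1)\,e_{1,i}\,\E{i}{1}(-1)=e_{i,i}-e_{1,1}+e_{1,i}-e_{i,1}\quad(i\ne1).$$
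Every matrix of trace zero with entries in $\J$ is a linear combination of $\mathcal{X}$ with coefficients in $\J$. For each $X\in\mathcal{X}$ the set $1+\J X$ is a subgroup of $G$ conjugate to $\E{1}{2}(\J)$. Let $L$ be generated by these subgroups and put $q=\PP(L)$. By \eqref{eq:union},
$$\tau(1-q)\le\frac{d^2-1}{2d^2}<\frac12.$$

Lemma \ref{lem:tits} gives $\EL{\J^2}\le L$. Applying Lemma \ref{lem:half} with $\chi=1$ we find that $\pi$ is trivial on $\EL{\J^2}$. By Theorem \ref{thm:classical}(2) the group $\pi(\Cd{\J^2})$ commutes with $\pi(G)$, so it consists of scalars.

Now let $g=1+A\in\Cd{\J}$. Expanding $\det g=1$ shows that $\tr A\in\J^2$. Hence $A\equiv\sum_{X\in\mathcal{X}}a_XX$ modulo $\J^2$ for some $a_X\in\J$. The product $l=\prod_X(1+a_XX)\in L$, taken in any order, is congruent to $g$ modulo $\J^2$. Thus $gl^{-1}\in\Cd{\J^2}$ and
$$\pi(g)q=\pi(gl^{-1})q\in\CC q.$$
A second application of Lemma \ref{lem:half} shows that $\pi(\Cd{\J})$ consists of scalars. It follows that $\E{1}{2}(a)=[\E{1}{3}(a),\E{3}{2}(1)]$ lies in $\ker\pi$ for all $a\in\J$.
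\end{proof}

\section{The level ideal $\I_\varphi$}\label{sec:level}

Let $\varphi$ be a character of $G=\EL{\R}$ and write $\I=\I_\varphi$. In this section we prove that the level ideal controls the fixed vectors of elementary subgroups.

\begin{theorem}\label{thm:level}
If $c\in\R\setminus\I$ then $\PP_{1,2}(\R c)=0$.
\end{theorem}

\subsection*{Elements outside a depth ideal}
If $\I$ is a depth ideal and $c\notin\I$ then $(\R c+\I)/\I$ is infinite. So there is a sequence $t_n\in\R$ with
\begin{equation}\label{eq:depth}
(t_n-t_m)c\notin\I\qquad\text{for all } n\ne m.
\end{equation}
The next lemma is the usual construction of an associated prime.

\begin{lemma}\label{lem:prime}
Every element of $\R\setminus\I$ has a multiple $c\notin\I$ such that the set $S=\{s\in\R:sc\notin\I\}$ is closed under multiplication.
\end{lemma}
\begin{proof}
As $\R$ is Noetherian, we may choose among the multiples $c\notin\I$ one for which the ideal $(\I:c)=\{r\in\R:rc\in\I\}$ is maximal under inclusion. If $s\in S$ then $(\I:sc)=(\I:c)$ by this choice. Hence $tsc\notin\I$ for all $t\in S$.
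\end{proof}

\subsection*{A zero-one law}
Fix $c$ and $S$ as in Lemma \ref{lem:prime}. For $i\ne j$ define
$$\QQ_{i,j}=\bigvee_{s\in S}\PP_{i,j}(\R sc)\in\pi(\E{i}{j}(\R))''.$$
The supremum is directed, since $\R ss'c\subset\R sc\cap\R s'c$. Note that $\QQ_{i,j}$ commutes with $\pi(g)$ whenever $g$ centralizes $\E{i}{j}(\R)$.

\begin{lemma}\label{lem:equal}
The projections $\QQ_{i,j}$ are all equal, and their common value is $0$ or $1$.
\end{lemma}
\begin{proof}
Let $i,j,k$ be distinct. We claim that $\QQ_{i,j}\le\QQ_{i,k}$. Fix $s\in S$, put $\J=\R sc$ and take $t_n$ as in \eqref{eq:depth}. Consider the subgroups
$$L_n=\E{j}{k}(-t_n)\,\E{i}{j}(\J)\,\E{j}{k}(t_n)=\{\E{i}{j}(a)\E{i}{k}(t_na):a\in\J\}.$$
They lie in the abelian group $\E{i}{j}(\R)\E{i}{k}(\R)$, so the projections $\PP(L_n)$ commute with one another and with $\QQ_{i,k}$. For $n\ne m$ the group $L_nL_m$ contains $\E{i}{k}((t_n-t_m)\J)$, and $(t_n-t_m)s\in S$. Therefore $\PP(L_n)\PP(L_m)\le\QQ_{i,k}$. This says that the projections
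$$\PP(L_n)(1-\QQ_{i,k})$$
are pairwise orthogonal. Since $\E{j}{k}(\R)$ centralizes $\E{i}{k}(\R)$, each of them is conjugate under $\pi(G)$ to $\PP_{i,j}(\J)(1-\QQ_{i,k})$. Infinitely many orthogonal projections of equal trace must have trace zero, and so vanish. Hence $\PP_{i,j}(\J)\le\QQ_{i,k}$, and the claim follows.

The same argument with the subgroups
$$\E{i}{j}(t_n)\,\E{j}{k}(\J)\,\E{i}{j}(-t_n)=\{\E{j}{k}(a)\E{i}{k}(t_na):a\in\J\}$$
gives $\QQ_{j,k}\le\QQ_{i,k}$. Permuting the indices we obtain $\QQ_{i,j}=\QQ_{i,k}=\QQ_{j,k}$ for all distinct $i,j,k$. Thus $\QQ_{i,j}$ is constant along each row, and any two rows give the same value. This common value commutes with every $\pi(\E{i}{j}(\R))$ and hence with $\pi(G)$. It is therefore $0$ or $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:level}]
Passing to a multiple of $c$ can only increase $\PP_{1,2}(\R c)$. So we may assume that $c$ is as in Lemma \ref{lem:prime}. Suppose that $\QQ_{1,2}=1$. The supremum defining $\QQ_{1,2}$ is directed and $\tau$ is normal, so $\tau(\PP_{1,2}(\R sc))\ge1-\frac1{2d^2}$ for some $s\in S$. Theorem \ref{thm:gap} gives $sc\in\K_\varphi\subset\I$, contrary to the definition of $S$. Hence $\QQ_{1,2}=0$ by Lemma \ref{lem:equal}. As $1\in S$ we conclude that $\PP_{1,2}(\R c)=0$.
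\end{proof}

\section{The character $\varphi$ vanishes outside $\Ct{\I_\varphi}$}\label{sec:vanishing}

Let $\varphi$ be a character of $G=\EL{\R}$ and write $\I=\I_\varphi$. We now establish the first part of Theorem \ref{thm:main}.

\begin{theorem}\label{thm:vanishing}
If $g\in G\setminus\Ct{\I}$ then $\varphi(g)=0$.
\end{theorem}

We first treat certain cosets of the two subgroups
$$H=\{1+e_1w: w\text{ is a row with }we_1=0\}\qquad\text{and}\qquad T=\{g\in G:ge_1=e_1\}.$$
The group $H=\E{1}{2}(\R)\cdots\E{1}{d}(\R)$ is abelian. It is normalized by $T$, since $y(1+e_1w)y^{-1}=1+e_1wy^{-1}$ and $wy^{-1}e_1=we_1$ for $y\in T$.

\begin{prop}\label{prop:H}
If $c\notin\I$ then $\varphi$ vanishes on the coset $\E{3}{2}(c)H$.
\end{prop}
\begin{proof}
Let $g\in\E{3}{2}(c)H$. As $\E{1}{3}(t)$ centralizes $H$, relation \eqref{eq:steinberg} gives
$$\E{1}{3}(t)\,g\,\E{1}{3}(-t)=\E{1}{2}(tc)\,g\qquad\text{for all } t\in\R.$$
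By Theorem \ref{thm:level} we may apply Lemma \ref{lem:coset} with $L=\E{1}{2}(\R c)$.
\end{proof}

\begin{prop}\label{prop:T}
If $c\notin\I$ then $\varphi$ vanishes on the coset $\E{3}{1}(c)T$.
\end{prop}
\begin{proof}
Let $g=\E{3}{1}(c)y$ with $y\in T$. For all $t\in\R$ we have
\begin{align*}
\E{3}{1}(-c)\,[\E{1}{2}(t),g]\,\E{3}{1}(c)&=\E{3}{1}(-c)\E{1}{2}(t)\E{3}{1}(c)\cdot y\E{1}{2}(-t)y^{-1}\\
&=\E{3}{2}(-tc)\cdot\E{1}{2}(t)\cdot y\E{1}{2}(-t)y^{-1}.
\end{align*}
This element lies in $\E{3}{2}(-tc)H$. So $\varphi([\E{1}{2}(t),g])=0$ whenever $tc\notin\I$, by Proposition \ref{prop:H}. Apply Lemma \ref{lem:bessel} with $x_n=\E{1}{2}(t_n)$ and $t_n$ as in \eqref{eq:depth}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:vanishing}]
Some conjugate of $g$ has an off-diagonal entry outside $\I$. Indeed, if $g$ is diagonal modulo $\I$ then $g_{j,j}-g_{i,i}\notin\I$ for some $i\ne j$, and the $(i,j)$ entry of $\E{i}{j}(1)g\E{i}{j}(-1)$ is congruent to this difference. After a further conjugation by a signed permutation matrix we may assume that $c=g_{2,1}\notin\I$.

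Define a homomorphism $x$ from the additive group of $\R$ to $G$ by
$$x(t)=\E{3}{1}(tg_{2,1})\,\E{3}{2}(-tg_{1,1}).$$
The matrix $x(t)$ sends $v\in\R^d$ to $v+t(g_{2,1}v_1-g_{1,1}v_2)e_3$. In particular it fixes the column $ge_1$. Therefore
$$[x(t),g^{-1}]\,e_1=x(t)g^{-1}x(-t)\,ge_1=x(t)e_1=\E{3}{1}(tc)e_1,$$
which means that $[x(t),g^{-1}]\in\E{3}{1}(tc)T$. By Proposition \ref{prop:T} the character $\varphi$ vanishes on this commutator whenever $tc\notin\I$. Lemma \ref{lem:bessel}, with $x_n=x(t_n)$ and $t_n$ as in \eqref{eq:depth}, gives $\varphi(g^{-1})=0$. Hence $\varphi(g)=\overline{\varphi(g^{-1})}=0$.
\end{proof}

\section{Classification of the characters of $\EL{\R}$}\label{sec:classification}

Let $G=\EL{\R}$ with $d\ge3$. We deduce the results of the introduction.

\begin{proof}[Proof of Theorem \ref{thm:main} and Corollary \ref{cor:finite}]
Part (1) is Theorem \ref{thm:vanishing} and part (2) is contained in Proposition \ref{prop:central}.

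For part (3) put $N=\Ct{\I_\varphi}$. By Proposition \ref{prop:central} the subgroup $\Ct{\K_\varphi}$ has finite index in $N$ and is mapped by $\pi$ to scalars. So the linear span $B$ of $\pi(N)$ is a finite dimensional unital $*$-subalgebra of $\M$. Let $z_1,\ldots,z_m$ be its minimal central projections. Conjugation by $\pi(G)$ permutes them. The sum over an orbit is a non-zero central projection of the factor $\M$, so there is only one orbit. Hence $\tau(z_i)=\frac1m$, and the algebras $Bz_i$ are all isomorphic to $\mathrm{M}_n(\CC)$ for a single $n$.

The maps $\sigma_i(g)=z_i\pi(g)\in Bz_i\cong\mathrm{M}_n(\CC)$ are pairwise inequivalent irreducible unitary representations of $N$, trivial on $\EL{\K_\varphi}$. A matrix algebra has only one tracial state, so their normalized traces are
$$\psi_i(g)=\tfrac1n\tr\sigma_i(g)=m\,\tau(z_i\pi(g)).$$
These are $m$ distinct characters of $\A(\I_\varphi,\K_\varphi)$. They form a single $G$-orbit $O_\varphi$ and their average is the restriction of $\varphi$ to $N$. The orbit is essential because $\bigcap_i\ker\psi_i\le\ker\varphi\le\Ct{\K_\varphi}$. The corollary holds with the representation $\sigma_1\oplus\cdots\oplus\sigma_m$.
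\end{proof}

Let $\K^*=\I$. The center of $\A(\I,\K)$ has finite index, so the factor of any character of this group is finite dimensional. Each such character is therefore the normalized trace of a finite dimensional irreducible representation. Distinct characters of this kind are linearly independent. In particular $\varphi$ determines $O_\varphi$.

\begin{proof}[Proof of Theorem \ref{thm:converse}]
The first assertion is part of Proposition \ref{prop:central}. Put $N=\Ct{\I}$ and let $O=\{\psi_1,\ldots,\psi_m\}$ be a finite essential orbit. By Theorem \ref{thm:main} the only candidate is the function $\varphi$ equal to $\frac1m\sum_i\psi_i$ on $N$ and to zero elsewhere. It is conjugation invariant, and it is positive definite because its Gram matrices split into blocks along the cosets of $N$. Its kernel $\bigcap_i\ker\psi_i$ lies between $\EL{\K}$ and $\Ct{\K}$. So it remains to show that the trace $\varphi$ is extreme.

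Suppose that $\varphi=\lambda\varphi'+(1-\lambda)\varphi''$ with traces $\varphi',\varphi''$ and $0<\lambda<1$. Extend all traces linearly to the group algebra. The Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:CS}
|\varphi'(y)|^2\le\varphi'(y^*y)\le\lambda^{-1}\varphi(y^*y)\qquad\text{for all } y\in\CC[G].
\end{equation}

We first show that $\varphi'$ vanishes outside $N$. The elements with finitely many conjugates modulo $N$ form a normal subgroup $N'\nrm G$. If $c\notin\I$ and $t_n$ is as in \eqref{eq:depth}, then the conjugates $\E{1}{2}(c)\E{1}{3}(t_nc)$ of $\E{1}{2}(c)$ are distinct modulo $N$. So $\E{1}{2}(c)\notin N'$, and Theorem \ref{thm:classical}(1) gives $N'\le N$. Thus any $g\notin N$ has conjugates $g_1,g_2,\ldots$ in distinct cosets of $N$. Taking $y=\frac1k(g_1+\cdots+g_k)$ in \eqref{eq:CS} we get $|\varphi'(g)|^2\le\frac{1}{\lambda k}$ for every $k$. Hence $\varphi'(g)=0$.

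Next let $\sigma_i$ be the irreducible representation of $N$ with normalized trace $\psi_i$. These are pairwise inequivalent, so $\sigma=\bigoplus_i\sigma_i$ maps $\CC[N]$ onto a direct sum of $m$ matrix algebras. By \eqref{eq:CS} the functional $\varphi'$ vanishes on the kernel of $\sigma$. It descends to a tracial functional on this direct sum, so $\varphi'=\sum_i\alpha_i\psi_i$ on $N$ for some scalars $\alpha_i$. The $\psi_i$ are linearly independent and transitively permuted by $G$, while $\varphi'$ is $G$-invariant and $\varphi'(1)=1$. Hence $\alpha_i=\frac1m$ for all $i$, and $\varphi'=\varphi$.
\end{proof}

\end{document}
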